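# A short proof of Schinzel's conjecture on one-parameter subgroups, with a nearly optimal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that $(\xi^{a_1},\dots,\xi^{a_n})$, with $\xi$ not a root of unity, lies on a component of codimension at least 2 of a variety defined over $\mathbb Q$. Amoroso, Andriamandratomanana and Simon gave an explicit bound for the shortest integer relation among the $a_i$, using the height theory of subvarieties of tori. We prove a stronger bound using only resultants, Minkowski's first theorem and Dobrowolski's theorem for polynomials in one variable.

## 1. Introduction

For a Laurent polynomial $F$, let $\|F\|_1$ be the sum of the absolute values of its coefficients. Let $\deg F$ be its total degree after it has been multiplied by a monomial so as to become a polynomial divisible by no variable. We write $|\cdot|$ for the Euclidean norm and $\xi^a=(\xi^{a_1},\dots,\xi^{a_n})$.

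**Setting.** Let $F_1,\dots,F_s\in\mathbb Z[x_1^{\pm1},\dots,x_n^{\pm1}]$ be nonzero and of degree at most $D$. Let $V\subset(\mathbb C^*)^n$ be their common zero set, and put $h_1=\max_i\log\|F_i\|_1$. Let $a\in\mathbb Z^n\setminus\{0\}$, and let $\xi\in\overline{\mathbb Q}^{\,*}$ not be a root of unity. Assume that $\alpha=\xi^a$ lies on an irreducible component $W$ of $V$ of codimension $k\ge2$. In particular $n\ge2$ and $D\ge1$.

### Previous results

Schinzel [S1] conjectured, for two coprime polynomials, that $a$ is orthogonal to a nonzero integer vector bounded in terms of the polynomials alone. He proved this for $n\le3$ [S2]. Bombieri and Zannier [S3, Appendix] proved the conjecture, and Bombieri, Masser and Zannier [BMZ] proved a more general form. The latter argument uses a bounded height theorem, the structure theorem for anomalous subvarieties and a relative Dobrowolski bound; see also [ASZ, §3]. These proofs are effective but not explicit.

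The best explicit result I know is the following.

**Theorem A** (Amoroso, Andriamandratomanana, Simon [AAS, Théorème 1.2]). *Put $\tilde h_1=h_1+(n+13)D\log(n+1)$. There is a nonzero $b\in\mathbb Z^n$ with $a\cdot b=0$ and*
$$|b|\le(4n)^{17n}\,\tilde h_1D^{k-1}\big(\log(\tilde h_1D^k)\big)^{2n}.$$

Its proof uses Philippon's arithmetic Bézout theorem, Zhang's inequality, and the comparison between projective and normalized heights of varieties. It also needs the Amoroso–Viada lower bound for the essential minimum [AV], a transfer lemma of Rémond, and Minkowski's second theorem.

### What is new

We give a proof that uses none of these tools. It also yields a better bound.

**Theorem B.** *In the setting above, let $h\ge\max(1,h_1)$. There is a nonzero $b\in\mathbb Z^n$ with $a\cdot b=0$ and*
$$|b|\le 2^{23}\,n^7\,Dh\,\big(\log(4nDh)\big)^3 .$$

The constant is now polynomial in $n$, the exponent of the logarithm is absolute, and the codimension has disappeared. The factor $Dh$ is optimal (§6).

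*Theorem B implies Theorem A.* Take $h=\tilde h_1>e$. Then $\log(4nDh)\le2n\log(Dh)$, so
$$|b|\le(4n)^{13}\,\tilde h_1D\,\big(\log(\tilde h_1D)\big)^3.$$
Since $n,k\ge2$, this is smaller than the bound of Theorem A. ∎

(If $\deg F_i$ in Theorem A is read as the degree of the *reduced* hypersurface, apply Theorem B to the squarefree parts of the $F_i$. By Mahler's inequality their logarithmic norms are at most $h_1+nD\log2\le\tilde h_1$.)

**The idea.** Restrict the $F_i$ to a largest subtorus on which, near $\alpha$, they all vanish wherever $F_1$ does. There they have a common factor $P$. Enlarge the subtorus in an integer direction $u=Nv$, where $v$ is short and the new one-parameter subgroup maps the $N$-th roots of unity into the subtorus. Then eliminate the new variable. The resultant has Mahler measure $O(DhN|v|)$ and is divisible by $N$ rotated copies of $P$. So $P$ has Mahler measure $O(Dh|v|)$. By Dobrowolski's theorem $v$ cannot be very short, and by duality $a$ satisfies a short relation.

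Looking at the place where the dimension of an intersection with subtori jumps is an idea of [BMZ], [CVV] and [AAS]. The main new step is Lemma 1 together with the choice of $u$.

## 2. Tools

For a nonzero Laurent polynomial $f$, the Mahler measure $m(f)$ is the mean of $\log|f|$ over the torus on which all variables have modulus 1. In one variable, Jensen's formula gives
$$m\Big(c\prod(T-\theta)\Big)=\log|c|+\sum\log\max(1,|\theta|).$$
We have $m(fg)=m(f)+m(g)$ and $m(f)\le\log\|f\|_1$. If $f$ has integer coefficients, then $m(f)\ge0$. Hence $m(f)\le m(g)$ whenever $f$ divides $g\ne0$ over $\mathbb Z$.

For integer Laurent polynomials, *irreducible* means primitive and irreducible over $\mathbb Q$. *Coprime* means coprime over $\mathbb Q$, or equivalently over $\mathbb C$.

We quote two classical theorems.

**Minkowski's theorem.** *A Euclidean lattice of rank $r\geq1$ and covolume $H$ contains a nonzero vector of length at most $\sqrt r\,H^{1/r}$.*

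**Dobrowolski's theorem** ([Do], in the explicit form of Voutier [Vo, Corollary 2]). *Let $p\in\mathbb Z[T]$ be nonzero and of degree at most $\Delta$, where $\Delta\ge2$. If $p$ has a nonzero root that is not a root of unity, then*
$$m(p)\ge 2/(\log3\Delta)^3.$$

Voutier states this for minimal polynomials of degree at least 2. The form above follows by passing to a factor of $p$, since a rational root other than $0,\pm1$ gives $m(p)\ge\log2>2/(\log6)^3$.

## 3. An upper bound for the measure of a common factor

Let $y=(y_1,\dots,y_t)$ and let $z$ be one more variable. The *$z$-width* of a Laurent polynomial is the difference between its largest and smallest exponents of $z$.

**Lemma 1.** *Let $f,g\in\mathbb Z[y^{\pm1},z^{\pm1}]$ be nonzero, coprime, and of $z$-width at most $\delta$. Let $N\ge1$ and $w\in\mathbb Z^t$. Suppose that the set $\{f=g=0\}\subset(\mathbb C^*)^{t+1}$ is stable under the maps*
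$$(y,z)\mapsto(\zeta^{-w}y,\ \zeta z),\qquad \zeta^N=1. \tag{1}$$
*If an irreducible $P\in\mathbb Z[y^{\pm1}]$ divides both $f(y,1)$ and $g(y,1)$, then*
$$N\,m(P)\le\delta\,\big(m(f)+\log\|g\|_1\big).$$

*Proof.* Multiplying by powers of $z$, assume that $f,g$ are polynomials in $z$ of degrees $\mu,\nu\le\delta$. We have $\mu+\nu\ge1$, since otherwise $P$ would be a common factor. Let $\Sigma$ be their Sylvester matrix: its rows express $z^if$ $(0\le i<\nu)$ and $z^jg$ $(0\le j<\mu)$ in the basis $1,z,\dots,z^{\mu+\nu-1}$. The resultant $R=\det\Sigma$ is a nonzero element of $\mathbb Z[y^{\pm1}]$.

We claim that $R$ is divisible by
$$\Pi(y)=\prod_{\zeta^N=1}P(\zeta^wy).$$
Let $\pi\in\mathbb C[y^{\pm1}]$ be a prime factor of $\Pi$ of multiplicity $\ell$. As $P$ is squarefree, $\pi$ divides $P(\zeta^wy)$ for exactly $\ell$ values of $\zeta$. Take such a $\zeta$. If $\pi(y)=0$, then $(\zeta^wy,1)$ is a common zero of $f$ and $g$, and by (1) so is $(y,\zeta)$. Thus $\pi$ divides $f(y,\zeta)$ and $g(y,\zeta)$.

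So, modulo $\pi$, the polynomials $f,g$ have $\ell$ distinct common roots in $z$. They are not both zero modulo $\pi$, hence $\ell\le\mu+\nu$. The $\ell$ Vandermonde columns $(1,\zeta,\dots,\zeta^{\mu+\nu-1})^{\mathsf T}$ can therefore be completed to an invertible complex matrix $U$. Then $\ell$ columns of $\Sigma U$ are divisible by $\pi$, so $\pi^\ell\mid R$. This proves the claim over $\mathbb C$.

The product $\Pi$ has integer coefficients by Galois invariance. It is primitive, because none of its $N$ factors vanishes modulo a maximal ideal of $\mathbb Z[e^{2\pi i/N}]$. So $\Pi$ divides $R$ over $\mathbb Z$, and
$$N\,m(P)=m(\Pi)\le m(R).$$

For almost every $y$ on the unit torus we can write $f(y,z)=c\prod_{j=1}^\mu(z-\theta_j)$ with $c\neq0$. Then
$$|R(y)|=|c|^\nu\prod_j|g(y,\theta_j)|\le\|g\|_1^{\mu}\Big(|c|\prod_j\max(1,|\theta_j|)\Big)^{\nu}.$$
Taking logarithms and averaging over $y$ gives $m(R)\le\mu\log\|g\|_1+\nu\,m(f)$. ∎

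## 4. A lower bound

We need Dobrowolski's bound for polynomials in several variables. Bounds of this kind are due to Amoroso and David [AD]. The version below follows from the one-variable case by a Kronecker substitution. Its proof borrows from Boyd's comparison of Mahler measures [Bo] and from Beukers and Smyth's treatment of roots of unity [BS].

**Lemma 2.** *Let $P\in\mathbb Z[y_1,\dots,y_t]$ be irreducible of total degree $d$. Suppose that there are $c\in\mathbb Z^t$ and $\eta\in\mathbb C^*$, not a root of unity, such that*
$$P(\eta^c)=0,\qquad P(\gamma T^c)\ne0\ \text{ in }\mathbb C[T^{\pm1}]\ \text{ for every }\gamma\in(\mathbb C^*)^t. \tag{2}$$
*Then $m(P)\ge\big(8t\log(2td)\big)^{-3}$.*

*Proof.* We may assume that every variable occurs in $P$. If $P=P'(y_1^2,y_2,\dots,y_t)$, replace $P$ by $P'$ and $c_1$ by $2c_1$. This preserves the hypotheses and the measure, and does not increase $d$. So we may also assume that $P$ is not even in $y_1$. No variable divides $P$, since $P$ is irreducible and has a zero in $(\mathbb C^*)^t$.

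Put $K=(2td)^8$, an even integer greater than $6d^2$, and
$$p(T)=P(T,T^K,\dots,T^{K^{t-1}}).$$
This substitution sends distinct monomials of degree less than $K$ to distinct powers of $T$. In particular $p\ne0$.

*(a) The polynomial $p$ has a nonzero root that is not a root of unity.*

If $t=1$, then $c\ne0$ by (2), and $\eta^c$ is such a root. Let $t\ge2$. Put $\varepsilon=(-1,1,\dots,1)$ and
$$Q(y)=P(\varepsilon y)\,P(y^2)\,P(\varepsilon y^2),\qquad y^2=(y_1^2,\dots,y_t^2).$$
The polynomial $P$ does not divide $P(\varepsilon y)$, as it is neither even nor odd in $y_1$. If it divided $P(\gamma y^2)$ with $\gamma\in\{1,\varepsilon\}$, it would vanish at $\gamma\eta^{2^jc}$ for all $j\ge1$, contrary to (2). So $P\nmid Q$. Therefore $S=\operatorname{Res}_{y_t}(P,Q)$ is a nonzero polynomial in $y_1,\dots,y_{t-1}$, of degree at most $5d^2$, lying in the ideal $(P,Q)$.

A root of unity $\zeta$ is conjugate to $\zeta^2$, $-\zeta^2$ or $-\zeta$, according as its order is odd, twice an odd number, or divisible by 4. Hence, if (a) failed, $p$ would divide
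$$p(-T)\,p(T^2)\,p(-T^2)=Q(T,T^K,\dots,T^{K^{t-1}})$$
in $\mathbb Q[T^{\pm1}]$. It would then divide $S(T,T^K,\dots,T^{K^{t-2}})$, which is nonzero and has degree at most $5d^2K^{t-2}$.

But $P$ has a term containing $y_t$ and a term free of $y_t$. So $p$ has at least $K^{t-1}-dK^{t-2}>5d^2K^{t-2}$ nonzero roots, counted with multiplicity. This contradiction proves (a).

*(b) We have $m(p)\le m(P)+td/K$.*

For $|T|=1$, $\theta\in\mathbb C$ and an integer $M\ge1$,
$$\prod_{\zeta^M=1}|\zeta T-\theta|=|T^M-\theta^M|\le2\max(1,|\theta|)^M.$$
So every nonzero $\phi\in\mathbb C[X]$ satisfies
$$\frac1M\sum_{\zeta^M=1}\log|\phi(\zeta T)|\le m(\phi)+\frac{\deg\phi}M. \tag{3}$$
Let $P_i(T,y_{i+1},\dots,y_t)=P(T,T^K,\dots,T^{K^{i-1}},y_{i+1},\dots,y_t)$, so that $P_1=P$ and $P_t=p$. For $i<t$, apply (3) with
$$M=K^i,\qquad \phi(X)=P_i(X,T^M,y_{i+2},\dots,y_t).$$
Here $\deg\phi\le dK^{i-1}$ and $\phi(\zeta T)=P_{i+1}(\zeta T,y_{i+2},\dots,y_t)$. Averaging over $T,y_{i+2},\dots,y_t$ of modulus 1 gives $m(P_{i+1})\le m(P_i)+d/K$. This proves (b).

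Since $\deg p\le K^t/3$, statements (a) and (b) and Dobrowolski's theorem give
$$m(P)\ge\frac2{(t\log K)^3}-\frac{td}K\ge\frac1{(t\log K)^3}.$$
For the last inequality, put $L=2td\ge2$. Then $\log K=8\log L\le3L$, so $t^4d(\log K)^3\le\frac{27}{16}L^7\le K$. ∎

## 5. Proof of Theorem B

Multiplying by monomials, assume that the $F_i$ are polynomials of total degree at most $D$. Any two exponent vectors $\lambda,\lambda'$ of an $F_i$ then satisfy $|\lambda-\lambda'|\le\sqrt2D$.

If $a\cdot\lambda=a\cdot\lambda'$ for two distinct exponent vectors of $F_1$, take $b=\lambda-\lambda'$. So we may assume that this does not happen. Then
$$F_1(\gamma T^a)\ne0\ \text{ in }\mathbb C[T^{\pm1}]\ \text{ for every }\gamma\in(\mathbb C^*)^n. \tag{4}$$

### Step 1. Choice of a subspace

For an integer $n\times t$ matrix $A$, let $y^A$ be the point with $i$-th coordinate $\prod_jy_j^{A_{ij}}$. Thus $(T^c)^A=T^{Ac}$.

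Let $E\subseteq\mathbb Q^n$ be a subspace containing $a$. A *chart* of $E$ is a pair $(A,\beta)$, where $A$ is an integer matrix whose columns form a basis of $E$, and $\beta^A=\alpha$. Every such $A$ belongs to a chart. Indeed, choose an integer $q\ge1$, a vector $c\in\mathbb Z^t$ and a number $\eta$ with
$$Ac=qa,\qquad \eta^q=\xi,\qquad\text{and put }\ \beta=\eta^c. \tag{5}$$
Substituting $y=T^c$ and using (4) shows that $F_1(y^A)\ne0$.

Call $E$ *good* if

> every irreducible factor of $F_1(y^A)$ that vanishes at $\beta$ divides all the $F_i(y^A)$.

This does not depend on the chart. A neighbourhood of a point in an irreducible complex variety is Zariski dense in it. So the condition says that all the $F_i(y^A)$ vanish at the zeros of $F_1(y^A)$ near $\beta$. Since $(\beta\exp\tau)^A=\alpha\exp(A\tau)$, this means that $F_1(\alpha\exp\sigma)=0$ implies $\alpha\exp\sigma\in V$ for all small $\sigma\in E\otimes\mathbb C$. The last statement involves only $E$.

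The line $\mathbb Qa$ is good: in the chart $(a,\xi)$, the only factor concerned is the minimal polynomial of $\xi$.

The space $\mathbb Q^n$ is not good. Some irreducible factor of $F_1$ vanishes on $W$, hence at $\alpha$. If it divided all the $F_i$, then $W$ would lie in a hypersurface contained in $V$. This is impossible for a component of codimension at least 2.

Fix a good subspace $E$ of maximal dimension $t$, and put $r=n-t\ge1$.

### Step 2. Two short vectors and a chart

Let $\Lambda=\mathbb Z^n\cap E^\perp$, and let $B$ be an $r\times n$ matrix whose rows form a basis of $\Lambda$. Write the covolume of $\Lambda$ as $\det(BB^{\mathsf T})^{1/2}=\rho^r$, so that $\rho\ge1$. The dual lattice $\Lambda^*=\{v\in E^\perp:Bv\in\mathbb Z^r\}$ has covolume $\rho^{-r}$. Minkowski's theorem gives nonzero vectors $b\in\Lambda$ and $v\in\Lambda^*$ with
$$|b|\le\sqrt n\,\rho,\qquad |v|\le\sqrt n/\rho. \tag{6}$$
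Since $a\in E$, we have $a\cdot b=0$. It remains to bound $\rho$.

By Cramer's rule, $E=\ker B$ has a basis whose entries are zero or, up to sign, $r\times r$ minors of $B$. By the Cauchy–Binet formula these entries have absolute value at most $\rho^r$. Let $A$ be the matrix of this basis, and take $c,\eta,\beta$ as in (5).

As $\Lambda$ is a direct summand of $\mathbb Z^n$, we have $B\mathbb Z^n=\mathbb Z^r$. Hence $v\in\mathbb Z^n+E$. Write $v=v_0+Aw/N$ with $v_0\in\mathbb Z^n$, $w\in\mathbb Z^t$ and an integer $N\ge1$. Then
$$u:=Nv\in\mathbb Z^n,\qquad u\equiv Aw\pmod N,\qquad u\notin E. \tag{7}$$

### Step 3. A factor of small measure

By maximality, $E+\mathbb Qu$ is not good. Use its chart $((A\,|\,u),(\beta,1))$, and put
$$G_i(y,z)=F_i(y^Az^u).$$
Then there is an index $i$ such that some irreducible factor of $G_1$ vanishes at $(\beta,1)$ and does not divide $g:=G_i$. In particular $g\neq0$. Let $f$ be the product of the irreducible factors of $G_1$ that do not divide $g$. Then $f$ and $g$ are coprime, and $f(\beta,1)=0$. We check the remaining hypotheses of Lemma 1.

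* *A common factor at $z=1$.* The polynomial $f(y,1)$ divides $F_1(y^A)\ne0$ and vanishes at $\beta$. Let $P$ be an irreducible factor of $f(y,1)$ that vanishes at $\beta$. Since $E$ is good, $P$ also divides $F_i(y^A)=g(y,1)$.

* *Symmetry.* By (7), the maps (1) leave $y^Az^u$ unchanged, so they fix $G_1$ and $g$. They therefore preserve $\{f=0\}$, which is the Zariski closure of $\{G_1=0,\ g\ne0\}$. So they preserve $\{f=g=0\}$.

* *Size.* The $z$-widths of $G_1$ and $g$, and hence of $f$, are at most $\sqrt2D|u|=\sqrt2DN|v|$. Also $m(f)\le m(G_1)\le h$ and $\log\|g\|_1\le h$.

Lemma 1 gives $N\,m(P)\le2\sqrt2\,DhN|v|$. Cancelling $N$ and using (6), we obtain
$$m(P)\le\frac{3\sqrt n\,Dh}{\rho}. \tag{8}$$

### Step 4. Conclusion

Normalize $P$ to be a polynomial divisible by no variable, and let $d$ be its degree. Since $P$ divides $F_1(y^A)$ and vanishes at $\beta=\eta^c$, it satisfies (2), by (4) and (5).

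Every exponent of every variable in $F_1(y^A)$ has absolute value at most $D\rho^r$, so $d\le2tD\rho^r$. Put $Y=2nD\rho$. As $n\ge2$, we have $2td\le4n^2D\rho^n\le Y^n$. Lemma 2 now gives $m(P)\ge(8n^2\log Y)^{-3}$. Comparing with (8),
$$\rho\le3\sqrt n\,Dh\,(8n^2\log Y)^3. \tag{9}$$

Multiply (9) by $2nD$ and use $(\log Y)^3\le(6/e)^3\sqrt Y\le11\sqrt Y$. This gives
$$\sqrt Y\le 33792\,n^8D^2h\le(4nDh)^8,$$
so $\log Y\le16\log(4nDh)$. Finally, (6) and (9) give
$$|b|\le\sqrt n\,\rho\le3nDh\,\big(128\,n^2\log(4nDh)\big)^3\le2^{23}n^7Dh\,\big(\log(4nDh)\big)^3.\qquad∎$$

## 6. Remarks

**The factor $Dh$ is optimal.** The following is a variant of an example of Schinzel. For integers $D\ge1$ and $n,h\ge2$, take
$$F_1=x_1^D-2,\qquad F_2=x_2-2^h,\qquad \xi=2^{1/D},\qquad a=\big(1,Dh,\dots,(Dh)^{n-1}\big).$$
The hypotheses of Theorem B hold. The first nonzero entry of any nonzero integer vector $b$ orthogonal to $a$ is divisible by $Dh$. Hence $|b|\ge Dh$.

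**The logarithm comes only from Dobrowolski's theorem.** Suppose that Lehmer's conjecture holds, so that the bound in that theorem can be replaced by a constant $c_0>0$. Parts (a) and (b) of Lemma 2 are valid for every even $K>6d^2$, so letting $K\to\infty$ gives $m(P)\ge c_0$. Then (6) and (8) give $|b|\le3nDh/c_0$.

**Scope.** We have proved the main theorem of [AAS] in full. We do not treat their further estimate for $k-1$ independent relations under an extra hypothesis [AAS, Proposition 6.1], nor the extension to torsion translates in [BMZ].
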